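\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2.4cm,right=2.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\dom}{\textup{\textsf{Dom}}}
\newcommand{\real}{\textup{Re}\,}
\newcommand{\imag}{\textup{Im}\,}

\title{A short proof of the wave extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kemppainen, Sj\"ogren and Torrea which recovers the power $L^\sigma$ of a non-negative self-adjoint operator from a degenerate wave equation, solved by subordination to the Schr\"odinger group. The proof rests on two substitutions. The first makes the amplitude constant and the phase convex, so that van der Corput's first derivative test gives the only estimate needed. The second exchanges $\sigma$ and $1-\sigma$, and applied twice it gives the equation. All limits are obtained in norm, and the domains for the initial data are seen to be optimal.
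\end{abstract}

\maketitle

\section{Introduction}

Caffarelli and Silvestre \cite{CS} realised the fractional Laplacian as the Dirichlet-to-Neumann map of a degenerate elliptic equation. Stinga and Torrea \cite{ST} did the same for the powers $L^\sigma$, $0<\sigma<1$, of a non-negative self-adjoint operator, by subordination to the heat semigroup. The hyperbolic counterpart is due to Kemppainen, Sj\"ogren and Torrea \cite[Theorem 1]{KST}. They proved that for suitable $f$ the improper integral
\begin{equation}
\label{subord}
  u(t) = \frac{i^\sigma t^{2\sigma}}{4^\sigma \Gamma(\sigma)}
  \int_0^\infty e^{-i\frac{t^2}{4s}}\, e^{-isL} f \,\frac{ds}{s^{1+\sigma}}
\end{equation}
converges weakly and solves
\begin{equation}
\label{wave}
  \partial_t^2 u + \frac{1-2\sigma}{t}\,\partial_t u = -Lu, \quad t>0,
\end{equation}
with Dirichlet value $f$ and weighted Neumann value a multiple of $L^\sigma f$.

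The difficulty is that \eqref{subord} does not converge absolutely, and that its formal second derivative in $t$ diverges. In \cite{KST} the equation is verified by deforming the path of integration in the complex plane (Proposition 1, Parts I--III). Two stationary phase analyses, each with several cases, then bound the integral (Lemma 2) and its derivatives (Lemma 3), the latter with a further change of contour. Bessel functions offer another route \cite[Section 4]{KST}, but the passage from them to \eqref{subord} again uses a contour shift and Lemma 2 of that paper. The general theorem of Gal\'e, Miana and Stinga \cite[Theorem 1.1]{GMS}, applied to the generator $-iL$, solves the extension equation in the open sector $|\arg z|<\frac{\pi}{4}$, whereas \eqref{subord} corresponds to the boundary ray $z=e^{i\pi/4}t$.

Our proof uses neither contours nor Bessel functions, and it never differentiates an integral twice. As in \cite{KST}, the spectral theorem reduces matters to the multiplier
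\begin{equation*}
  m_\sigma(r) = \frac{i^\sigma}{\Gamma(\sigma)} \int_0^\infty e^{-i(s+\frac{r^2}{4s})} \,\frac{ds}{s^{1-\sigma}},
  \qquad r = t\sqrt{\lambda}.
\end{equation*}
We then make two observations.

First, in the variable $y=s^\sigma$ the amplitude is constant and the phase is convex. Every truncation of the integral is therefore bounded by a multiple of the length of one explicit interval. This gives the bound $(1+r)^{\sigma-\frac12}$ for all $r$ and $\sigma$ at once (Lemma \ref{bound}).

Second, the substitution $s\mapsto \frac{r^2}{4s}$ expresses $m_\sigma'$ through $m_{1-\sigma}$ (Lemma \ref{symmetry}). Hence $m_\sigma$ and $m_{1-\sigma}$ solve a closed first order system. This system implies \eqref{wave}, and it shows that the bound just mentioned already controls the derivatives. That bound includes decay for $\sigma<\frac12$, which is what produces the exact domain in this range.

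The tools themselves are known. Lemma \ref{convex} is van der Corput's test \cite[Chapter VIII]{Stein} together with the elementary one-dimensional form of the principle, due to Bruna, Nagel and Wainger \cite{BNW}, that sublevel sets control integrals with convex phase; see also \cite{Green}. Lemma \ref{symmetry} appears with the same proof in \cite[Proposition 1, Part IV]{KST}, where it serves only to find the Neumann value. It is a form of the classical recurrence for $z^\sigma K_\sigma(z)$, which Garofalo and Staffilani \cite{GS} combine with Bessel function bounds to obtain strong Neumann limits for $(\partial_t-i\Delta)^\sigma$. In the elliptic theory, the passage from $\sigma$ to $1-\sigma$ is the conjugate equation of \cite{CS,ST}. What we add is the convexifying substitution, and the use of the first order system in place of all work on second derivatives.

Section \ref{main} contains the theorem and its complete proof. Section \ref{sharp} is a supplement, showing that the hypotheses on $f$ are also necessary.

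Throughout, $i^a$ stands for $e^{i\pi a/2}$. We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ when also $B\lesssim A$. Implicit constants may depend on $\sigma$ and on the indicated range of $t$, but never on $r$, $\lambda$ or a truncation.

\section{Subordination with a convex phase}
\label{main}

Fix a non-negative self-adjoint operator $L$ on $\mathcal{L}^2$ (any complex Hilbert space will do), and put $\partial_t^\sigma = \frac{1}{2\sigma}t^{1-2\sigma}\partial_t$. Pairing the conclusions below with $h\in\mathcal{L}^2$ gives \cite[Theorem 1]{KST}.

\begin{theorem}
\label{thm}
Let $0<\sigma<1$ and $\alpha=\max\{0,\frac{\sigma}{2}-\frac14\}$. All limits and derivatives below are taken in the norm of $\mathcal{L}^2$.
\begin{itemize}
\item[(i)] For $f\in\dom(L^\alpha)$, and so for every $f\in\mathcal{L}^2$ when $\sigma\le\frac12$, the limit
\begin{equation}
\label{limit}
  u(t) = \lim_{\substack{\varepsilon\to0\\ R\to\infty}} \frac{i^\sigma t^{2\sigma}}{4^\sigma \Gamma(\sigma)}
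  \int_\varepsilon^R e^{-i\frac{t^2}{4s}}\, e^{-isL} f \,\frac{ds}{s^{1+\sigma}}
\end{equation}
exists for each $t>0$, and $u(t)\to f$ as $t\to0$.
\item[(ii)] For $f\in\dom(L^{\frac{\sigma}{2}+\frac34})$, the function $u$ is $C^2$ on $(0,\infty)$, takes its values in $\dom(L)$ and satisfies \eqref{wave}. Furthermore,
\begin{equation*}
  \lim_{t\to0}\partial_t^\sigma u(t) = -i^{2\sigma}\frac{\Gamma(1-\sigma)}{\sigma4^\sigma\Gamma(\sigma)}\,L^\sigma f .
\end{equation*}
\end{itemize}
\end{theorem}

Three lemmas precede the proof. In them, $J$ denotes a compact subinterval of $(0,\infty)$.

\begin{lemma}
\label{convex}
Let $\psi$ be a convex $C^2$ function on $(0,\infty)$.
\begin{itemize}
\item[(a)] If $|\psi'|\ge\mu>0$ on $J$, then $|\int_J e^{-i\psi}\,dy|\le 2/\mu$.
\item[(b)] If $\psi$ has a minimum and $\{\psi\le\min\psi+1\}$ is a compact interval of length $\ell$, then $|\int_J e^{-i\psi}\,dy|\le5\ell$ for every $J$.
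\end{itemize}
\end{lemma}

\begin{proof}
(a) On $J=[a,b]$ the function $g=1/\psi'$ is monotone and of constant sign. Integrating $e^{-i\psi}=ig\,(e^{-i\psi})'$ by parts bounds the integral by $|g(a)|+|g(b)|+|g(b)-g(a)|\le2/\mu$.

(b) From a minimum point to either end of the interval, $\psi$ rises by $1$ over a distance at most $\ell$. By convexity, $|\psi'|\ge1/\ell$ outside the interval. The part of $J$ inside it contributes at most $\ell$, and by (a) the parts on its two sides contribute at most $2\ell$ each.
\end{proof}

For $0<\sigma<1$ and $r\ge0$, define
\begin{equation*}
  m_\sigma^J(r) = \frac{i^\sigma}{\Gamma(\sigma)} \int_J e^{-i(s+\frac{r^2}{4s})} \,\frac{ds}{s^{1-\sigma}} .
\end{equation*}

\begin{lemma}
\label{bound}
For all $J$ and all $r\ge0$,
\begin{equation}
\label{est}
  |m_\sigma^J(r)| \lesssim (1+r)^{\sigma-\frac12}.
\end{equation}
As $\varepsilon\to0$ and $R\to\infty$, the functions $m_\sigma^{[\varepsilon,R]}$ converge uniformly on bounded subsets of $[0,\infty)$. Their limit $m_\sigma$ is thus continuous and obeys \eqref{est}. Moreover, $m_\sigma(0)=1$.
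\end{lemma}

\begin{proof}
The substitution $y=s^\sigma$ gives
\begin{equation*}
  m_\sigma^{[\varepsilon,R]}(r) = \frac{i^\sigma}{\sigma\Gamma(\sigma)} \int_{\varepsilon^\sigma}^{R^\sigma} e^{-i\psi(y)}\,dy,
  \qquad \psi(y) = y^{1/\sigma}+\frac{r^2}{4}\,y^{-1/\sigma},
\end{equation*}
and $\psi$ is convex because $1/\sigma>1$. The integrand has modulus one, and $\psi'(y)\to\infty$ as $y\to\infty$, uniformly for bounded $r$. The first fact gives the uniform convergence at $0$, and the second gives it at $\infty$ by Lemma \ref{convex}(a).

By continuity it suffices to prove \eqref{est} for $r>0$. Write $r=2\rho(\rho-1)$ with $\rho>1$, so that $1+r=\rho^2+(\rho-1)^2\sim\rho^2$. In terms of $s$,
\begin{equation*}
  \psi = r+\Big(\sqrt{s}-\frac{\rho(\rho-1)}{\sqrt{s}}\Big)^2 .
\end{equation*}
The expression in brackets increases with $s$; it equals $-1$ at $\sqrt s=\rho-1$ and $1$ at $\sqrt s=\rho$. Hence $\min\psi=r$, and $\psi(y)\le r+1$ exactly when $(\rho-1)^{2\sigma}\le y\le\rho^{2\sigma}$. This interval has length
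\begin{equation*}
  \rho^{2\sigma}\big(1-(1-\rho^{-1})^{2\sigma}\big)
  \le \rho^{2\sigma}\big(1-(1-\rho^{-1})^{2}\big)
  \le 2\rho^{2\sigma-1} \sim (1+r)^{\sigma-\frac12},
\end{equation*}
and \eqref{est} follows from Lemma \ref{convex}(b).

The value at $r=0$ is Euler's classical integral, and we recall the argument. We have just seen that $H(R)=\int_0^R e^{-is}s^{\sigma-1}\,ds$ is bounded and has a limit $H(\infty)$. The formula $\Gamma(\sigma)z^{-\sigma}=\int_0^\infty e^{-zs}s^{\sigma-1}\,ds$ holds for $z>0$, hence for $\real z>0$. Taking $z=\delta+i$ and integrating by parts, we get $\Gamma(\sigma)(\delta+i)^{-\sigma}=\int_0^\infty e^{-x}H(x/\delta)\,dx$. Letting $\delta\searrow0$ gives $H(\infty)=\Gamma(\sigma)i^{-\sigma}$, that is, $m_\sigma(0)=1$.
\end{proof}

\begin{lemma}
\label{symmetry}
The function $m_\sigma$ is $C^1$ on $(0,\infty)$, and
\begin{equation*}
  m_\sigma'(r) = -\kappa_\sigma\, r^{2\sigma-1}\, m_{1-\sigma}(r),
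  \qquad \text{where} \quad
  \kappa_\sigma = i^{2\sigma}\,2^{1-2\sigma}\,\frac{\Gamma(1-\sigma)}{\Gamma(\sigma)} .
\end{equation*}
\end{lemma}

\begin{proof}
The substitution $s\mapsto\frac{r^2}{4s}$ preserves the phase and maps $[\varepsilon,R]$ onto $J=[\frac{r^2}{4R},\frac{r^2}{4\varepsilon}]$. Therefore
\begin{equation*}
  \frac{d}{dr}\int_\varepsilon^R e^{-i(s+\frac{r^2}{4s})}\,\frac{ds}{s^{1-\sigma}}
  = -\frac{ir}{2}\int_\varepsilon^R e^{-i(s+\frac{r^2}{4s})}\,\frac{ds}{s^{2-\sigma}}
  = -i\Big(\frac r2\Big)^{2\sigma-1}\int_J e^{-i(s+\frac{r^2}{4s})}\,\frac{ds}{s^{\sigma}} .
\end{equation*}
With the normalising constants, this reads $\frac{d}{dr}m_\sigma^{[\varepsilon,R]}(r)=-\kappa_\sigma r^{2\sigma-1}m_{1-\sigma}^J(r)$. By Lemma \ref{bound} for $1-\sigma$, the right-hand side converges uniformly on compact subsets of $(0,\infty)$ as $\varepsilon\to0$ and $R\to\infty$. We may thus pass to the limit.
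\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $E$ be the spectral measure of $L$, so that $\|\phi(L)f\|^2=\int|\phi|^2\,dE_{f,f}$. Dominated convergence gives the following rule. If $f\in\dom(L^\beta)$ with $\beta\ge0$, then pointwise convergence of multipliers that are uniformly $\lesssim(1+\lambda)^\beta$ implies norm convergence of their values at $f$. We shall apply it to
\begin{equation*}
  F_t(\lambda)=m_\sigma(t\sqrt\lambda) \quad\text{and}\quad
  G_t(\lambda)=\lambda^\sigma m_{1-\sigma}(t\sqrt\lambda).
\end{equation*}

(i) By Fubini's theorem and the substitution $s\mapsto\frac{t^2}{4s}$, the truncated expression in \eqref{limit} equals $m_\sigma^J(t\sqrt L)f$ with $J=[\frac{t^2}{4R},\frac{t^2}{4\varepsilon}]$. By \eqref{est}, we have $|m_\sigma^J(t\sqrt\lambda)|\lesssim(1+\lambda)^\alpha$ uniformly for bounded $t$. Lemma \ref{bound} and the rule show first that the limit $u(t)=F_t(L)f$ exists, and then that $u(t)\to m_\sigma(0)f=f$ as $t\to0$.

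(ii) Let $\beta=\frac\sigma2+\frac34$. Lemma \ref{symmetry}, for $\sigma$ and for $1-\sigma$, gives
\begin{equation}
\label{system}
  \partial_tF_t=-\kappa_\sigma t^{2\sigma-1}G_t,
  \qquad
  \partial_tG_t=-\kappa_{1-\sigma}t^{1-2\sigma}\lambda F_t
\end{equation}
(for $\lambda=0$ all terms vanish). For $t$ in a compact subset of $(0,\infty)$, Lemma \ref{bound} gives
\begin{equation*}
  (1+\lambda)|F_t(\lambda)|\lesssim(1+\lambda)^{\frac\sigma2+\frac34}
  \quad\text{and}\quad
  |G_t(\lambda)|\lesssim(1+\lambda)^{\frac\sigma2+\frac14}.
\end{equation*}
In particular $u(t)\in\dom(L)$. By \eqref{system}, the $t$-derivatives of $F_t$ and $G_t$, and hence their difference quotients, are also $\lesssim(1+\lambda)^\beta$ there. The rule now shows that $u(t)$ and $v(t)=G_t(L)f$ are $C^1$ in $t>0$, with
\begin{equation*}
  t^{1-2\sigma}u'=-\kappa_\sigma v,
  \qquad
  t^{2\sigma-1}v'=-\kappa_{1-\sigma}Lu .
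\end{equation*}
So $u$ is $C^2$, and since $\kappa_\sigma\kappa_{1-\sigma}=i^2=-1$,
\begin{equation*}
  u''+\frac{1-2\sigma}{t}\,u' = t^{2\sigma-1}\big(t^{1-2\sigma}u'\big)' = \kappa_\sigma\kappa_{1-\sigma}Lu=-Lu .
\end{equation*}

Finally, let $t\to0$. Then $G_t(\lambda)\to\lambda^\sigma$, and for $t\le1$ Lemma \ref{bound} gives
\begin{equation*}
  |G_t(\lambda)|\lesssim(1+\lambda)^{\max\{\sigma,\frac\sigma2+\frac14\}}\le(1+\lambda)^\beta .
\end{equation*}
Hence $v(t)\to L^\sigma f$, and
\begin{equation*}
  \partial_t^\sigma u(t)=-\frac{\kappa_\sigma}{2\sigma}\,v(t)
  \longrightarrow -i^{2\sigma}\frac{\Gamma(1-\sigma)}{\sigma4^\sigma\Gamma(\sigma)}\,L^\sigma f . \qedhere
\end{equation*}
\end{proof}

\section{Sharpness of the domains}
\label{sharp}

The first order system also turns the upper bound \eqref{est} into a lower bound, by the usual Wronskian argument. (The lower bound can alternatively be read off from the theory of Hankel functions.) This has the following consequence.

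\begin{prop}
Let $t>0$ and $f\in\mathcal{L}^2$. If the limit \eqref{limit} exists weakly, then $f\in\dom(L^\alpha)$. If in addition $u(t)\in\dom(L)$, then $f\in\dom(L^{\frac\sigma2+\frac34})$.
\end{prop}

\begin{proof}
Put $W=\kappa_\sigma\overline{m_\sigma}\,m_{1-\sigma}$. By Lemma \ref{symmetry},
\begin{equation*}
  W'(r)=r^{1-2\sigma}|m_\sigma(r)|^2-|\kappa_\sigma|^2r^{2\sigma-1}|m_{1-\sigma}(r)|^2
\end{equation*}
is real, so $\imag W(r)=\imag W(0)=|\kappa_\sigma|\sin(\sigma\pi)$. Thus $|m_\sigma|\,|m_{1-\sigma}|\ge\sin(\sigma\pi)$, and \eqref{est} for $\sigma$ and $1-\sigma$ yields $|m_\sigma(r)|\sim(1+r)^{\sigma-\frac12}$.

Let $w$ be the weak limit and $P_N=E([0,N])$. Since $P_N$ commutes with the truncated integrals, the proof of Theorem \ref{thm}(i) applied to $P_Nf$ gives $P_Nw=F_t(L)P_Nf$ for every $N$. Consequently
\begin{equation*}
  dE_{w,w}=|F_t(\lambda)|^2\,dE_{f,f}\sim(1+\lambda)^{\sigma-\frac12}\,dE_{f,f}.
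\end{equation*}
Integrating $1$ against this measure gives the first claim, and integrating $(1+\lambda)^2$ gives the second.
\end{proof}

\begin{thebibliography}{BNW88}

\bibitem[BNW88]{BNW}
J.~Bruna, A.~Nagel and S.~Wainger,
\emph{Convex hypersurfaces and Fourier transforms},
Ann. of Math. (2) \textbf{127} (1988), 333--365.

\bibitem[CS07]{CS}
L.~Caffarelli and L.~Silvestre,
\emph{An extension problem related to the fractional Laplacian},
Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.

\bibitem[GMS13]{GMS}
J.~E. Gal\'e, P.~J. Miana and P.~R. Stinga,
\emph{Extension problem and fractional operators: semigroups and wave equations},
J. Evol. Equ. \textbf{13} (2013), 343--368.

\bibitem[GS26]{GS}
N.~Garofalo and G.~Staffilani,
\emph{Fully fractional Schr\"odinger equations with memory: well-posedness via extension},
arXiv:2609.01826.

\bibitem[Gre21]{Green}
J.~Green,
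\emph{Uniform oscillatory integral estimates for convex phases via sublevel set estimates},
arXiv:2111.05395.

\bibitem[KST15]{KST}
M.~Kemppainen, P.~Sj\"ogren and J.~L. Torrea,
\emph{Wave extension problem for the fractional Laplacian},
Discrete Contin. Dyn. Syst. \textbf{35} (2015), 4905--4929.
Statements are numbered as in arXiv:1410.6051.

\bibitem[Ste93]{Stein}
E.~M. Stein,
\emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals},
Princeton University Press, 1993.

\bibitem[ST10]{ST}
P.~R. Stinga and J.~L. Torrea,
\emph{Extension problem and Harnack's inequality for some fractional operators},
Comm. Partial Differential Equations \textbf{35} (2010), 2092--2122.

\end{thebibliography}

\end{document}
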